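# The mixing time of Diaconis's urn on an arbitrary finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** An urn contains $k$ generators of a finite group $G$. At each step two balls are drawn with replacement and their product is added. The composition of the urn is known to converge to the uniform distribution. We determine how long this takes, for every finite group and every generating tuple, up to factors depending only on $k$ and the accuracy. The answer is $|G|+D_*^2$, where $D_*$ is the largest diameter of a dihedral quotient of $G$.

## 1. Introduction

Let $X_1,\dots,X_k$ generate a nontrivial finite group $G$; repetitions are allowed. For $j>k$ choose *parents* $I_j,J_j$ independently and uniformly from $[j-1]=\{1,\dots,j-1\}$, and put $X_j=X_{I_j}X_{J_j}$. Let $u$ be the uniform measure on $G$, and set
$$\mu_n=\frac1n\sum_{j\le n}\delta_{X_j},\qquad \Xi_n=|G|\sum_{g\in G}\bigl(\mu_n(g)-u(g)\bigr)^2 .$$
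Thus $\|\mu_n-u\|_{TV}\le\frac12\sqrt{\Xi_n}$.

### Previous results

Diaconis conjectured that $\mu_n\to u$ almost surely. This was proved by Abrams, Landau, Landau, Pommersheim and Zaslow [1], who left the rate of convergence open, and independently by Siegmund and Yakir [7]. A third proof, by Shwartz and Weiss, is reported in [1].

Yang, Hu and Bai [10] later obtained a central limit theorem for a fixed abelian group. Lasmar, Mailler and Selmi [5] proved general limit theorems for multiple-drawing urns with a fixed number of colours. Simper [8] studied the urn on $\mathbb Z^d$.

In all these results the group is fixed and $n\to\infty$. They do not say how large $n$ must be in terms of $G$. Vu discussed that question for abelian groups in a 2004 seminar at UC San Diego, but I know of no written account.

### New results

Diameters are taken with respect to $X_1^{\pm1},\dots,X_k^{\pm1}$ or their images. Let $D$ be the diameter of $G$. Let $D_*$ be the largest diameter of a quotient of $G$ that is dihedral of order at least $4$, with $D_*=0$ if there is no such quotient. Put
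$$M=|G|+D_*^2 .$$

**Theorem 1.** *For every $k\ge1$ and $\varepsilon\in(0,1)$ there is $C=C(k,\varepsilon)$ such that the following hold for every finite group $G$ and every generating $k$-tuple.*

*(a) There is an event $\mathcal E$ of probability at least $1-\varepsilon$ such that for all $n\ge k$,*
$$\mathbb E[\Xi_n\mathbf 1_{\mathcal E}]\le C\left(\frac{|G|}{n}+\Bigl(\frac Mn\Bigr)^{3/2}\right).$$

*(b) With probability at least $1-\varepsilon$, we have $\Xi_n\le\varepsilon$ for all $n\ge CM$.*

*(c) With probability at least $1-\varepsilon$, we have $\|\mu_n-u\|_{TV}\ge1-\varepsilon$ for all $k\le n\le M/C$.*

Letting $\varepsilon\to0$ in (b) recovers the theorem of [1, 7]. For fixed $k$, Theorem 1 has the following consequences.

* For all abelian groups, groups of odd order, perfect groups and symmetric groups, with any generators, the urn mixes in time of order $|G|$. Independent uniform samples need the same order of time.
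* The worst case over all groups is of order $|G|^2$ when $k\ge2$. It is attained by a dihedral group generated by two reflections.
* Since $\|\mu_n*\mu_n-u\|_\infty\le\Xi_n/|G|$, part (b) and a union bound show that the urn contains every element after $O_{k,\varepsilon}(|G|\log|G|+D_*^2)$ steps, with probability at least $1-\varepsilon$.

The next theorem allows $k$ to grow. It gives linear mixing time whenever $kD=|G|^{o(1)}$.

**Theorem 2.** *There is an absolute constant $C$ such that, for every $G$, every generating $k$-tuple and every $\varepsilon\in(0,1)$, with probability at least $1-\varepsilon$,*
$$\Xi_n\le\varepsilon\quad\text{for all}\quad n\ge C\varepsilon^{-2}|G|+(2k/\varepsilon)^C D^2|G|^{2/3}.$$

The main new tool is Proposition 4, a property of the random family tree alone. It implies that in every unitary representation at once, each ball carries a polynomially small share of the total Dirichlet energy. This lets us follow the growth of small eigenvalues with constants independent of the dimension (Section 4). Section 5 identifies the representations that could mix slowly, and Sections 6 and 7 treat them. The only deep external input is a theorem of Tessera and Tointon, stated in Section 5. It is used only for Theorem 1(a) and (b).

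## 2. Notation and a martingale

Let $\mathcal F_n=\sigma(I_j,J_j:j\le n)$, and write $|v|$ for the Euclidean norm. Positive constants $c,C$ may change from line to line. They are absolute in Sections 2–4. Afterwards they may depend on $k$, and in Sections 6–7 also on $\varepsilon$.

Fix $t\ge k$ and $a\le t$. Put $x_i=\mathbf 1_{i=a}$ for $i\le t$ and $x_j=x_{I_j}+x_{J_j}$ for $j>t$. Let $Z_{a,t}(s)=\sum_{j\le s}x_j$. This counts the lines of descent from $a$ that use only births in $(t,s]$, including the trivial one. The following computation is as in [8].

**Lemma 3.** *The process $Z_{a,t}(s)/(s(s+1))$, $s\ge t$, is a martingale with second moment at most $2/(t(t+1))^2$.*

*Proof.* Write $Z=Z_{a,t}(s)$ and $Q=\sum_{j\le s}x_j^2$. Given $\mathcal F_s$, the variable $x_{s+1}$ has mean $2Z/s$ and second moment $2Q/s+2Z^2/s^2$. This gives the martingale property. It also shows that one step multiplies $\mathbb E(Z^2+Q)$ by at most $(1+2/s)^2$. Initially $Z^2+Q=2$. ∎

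## 3. Delocalization

Call $f:[n]\to[0,\infty)$ *admissible* if, for every $k<j\le n$, each of the three numbers $f(j),f(I_j),f(J_j)$ is at most the sum of the other two.

**Proposition 4.** *There are absolute constants $\gamma,c,C>0$ such that if $n_0\ge(2k)^C$, then with probability at least $1-Cn_0^{-c}$ the following holds for all $n\ge n_0$:*
$$\max_{i\le n}f(i)^2\le n^{-\gamma}\sum_{j\le n}f(j)^2\quad\text{for every admissible $f$ on $[n]$.}\tag{$\mathrm D_n$}$$

The idea is as follows. A ball born at time $\beta T$ is a product of about $\beta$ balls from $[T]$. For a typical ball of $[T]$, we bound its $f$-value by a linear combination of $f$-values whose squared coefficients sum to about $\beta^{-9/8}$. These combinations hardly overlap, and $9/8>1$.

### 3.1. One block of time

**Lemma 5.** *There are absolute integers $K\ge m\ge12$ and $t_*$ with the following property. For $t\ge\max(k,t_*)$ there is a nonnegative $t\times mt$ matrix $B$, with rows $B_a$, determined by $(I_j,J_j)_{t<j\le mt}$, such that:*

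1. *$f(a)\le\sum_jB_{aj}f(j)$ for all $a\le t$ and all admissible $f$ on $[mt]$;*
2. *every row and column has at most $K$ nonzero entries, and $|B_a|\le1$;*
3. *the construction commutes with relabelling the balls of $[t]$;*
4. *$\mathbb E|B_a|^2\le\frac12m^{-9/8}$ for each $a$.*

*Proof.* **Step 1: a linear problem.** Define $x_j\in\mathbb R^t$ by $x_a=e_a$ for $a\le t$ and $x_j=x_{I_j}+x_{J_j}$ for $j>t$. For $t\le s\le mt$, let $Y$ be the matrix with rows $x_1,\dots,x_s$, and put
$$W=(Y^TY)^{-1}\le I,\qquad P=YWY^T,\qquad Q=YW^2Y^T,\qquad V_s=\operatorname{tr}W=\operatorname{tr}Q.$$
Then $0\le Q\le P$, and $P$ is the orthogonal projection, of rank $t$, onto
$$\{z\in\mathbb R^s:z_j=z_{I_j}+z_{J_j}\text{ for }t<j\le s\}.$$
Let $i,l$ be the parents of $s+1$. The Sherman–Morrison formula gives
$$V_s-V_{s+1}=\frac{Q_{ii}+Q_{ll}+2Q_{il}}{1+P_{ii}+P_{ll}+2P_{il}}.$$
The denominator is at least $1$, so deleting the two cross terms changes the quotient by at most $2|Q_{il}|+4|P_{il}|$. This error has conditional mean at most $6t^{-1/2}$, because $\operatorname{tr}Q^2\le\operatorname{tr}P^2=t$. By symmetry and Jensen's inequality in $l$,
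$$\mathbb E[V_s-V_{s+1}\mid\mathcal F_s]\ge\frac2s\sum_{i\le s}\frac{Q_{ii}}{1+P_{ii}+t/s}-6t^{-1/2}.$$

Now $P_{ii}$ is the maximum of $z_i^2/|z|^2$ over the range of $P$. Hence $P_{ii}\le2/3$ if $i$ belongs to a triple $\{j,I_j,J_j\}$ of three distinct balls with $t<j\le s$. A given $i\le t$ belongs to no such triple with probability
$$\prod_{r=t}^{s-1}\bigl(1-2(r-1)/r^2\bigr)\le C(t/s)^2.$$
For $i>t$ this probability is at most $1/t$. When $s\ge12t$ we have $1+\frac23+\frac ts\le\frac74$. Since $Q_{ii}\le1$, it follows that
$$\mathbb EV_{s+1}\le\Bigl(1-\frac8{7s}\Bigr)\mathbb EV_s+C\frac{t^3}{s^3}+O_m(t^{-1/2}).$$
As $V_{12t}\le t$, iteration gives
$$\mathbb EV_{mt}\le Ct\,m^{-8/7}+O_m(\sqrt t).\tag{1}$$

**Step 2: a cutoff.** Take $s=mt$. Let $\partial$ be the matrix with rows $e_j-e_{I_j}-e_{J_j}$ for $t<j\le mt$. It has full row rank, and $P$ projects onto its kernel. So for $a\le t$ we can write uniquely
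$$p^a:=Pe_a=e_a+\partial^Ty^a.$$
Also $\sum_{a\le t}|p^a|^2=\sum_{a\le t}W_{aa}=V_{mt}$.

Let $Z_i=Z_{i,\max(i,t)}(mt)$, so that $\mathbb EZ_i^2\le2m^4$ by Lemma 3. With sums over the children $j\in(t,mt]$ of $i$, counted with multiplicity, we have
$$Z_i=1+\sum_jZ_j\quad(i\le mt),\qquad y_i^a=p_i^a+\sum_jy_j^a\quad(i>t).$$
Since $\sum_a(p_i^a)^2\le1$, downward induction gives $\bigl(\sum_a(y_j^a)^2\bigr)^{1/2}\le Z_j$.

Form a bipartite multigraph whose vertices are the balls $i\le mt$ and the *equations* $\bar\jmath$, $t<j\le mt$. Join $\bar\jmath$ to the balls $j,I_j,J_j$. For an integer $r\ge1$ put $\eta_a(v)=(1-\operatorname{dist}(a,v)/r)_+$, and define
$$\tilde p^a_i=\mathbf 1_{i=a}+\sum_j\partial_{ji}\,\eta_a(\bar\jmath)\,y_j^a .$$
This vector is supported within distance $r$ of $a$, and
$$|\tilde p_i^a-\eta_a(i)p_i^a|\le r^{-1}\sum_j|\partial_{ji}||y_j^a|.$$
The $\ell^2$ norm in $a$ of the right side is at most $r^{-1}\sum_j|\partial_{ji}|Z_j\le2Z_i/r$. Therefore
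$$\mathbb E\sum_{a\le t}|\tilde p^a|^2\le2\,\mathbb EV_{mt}+16m^5t/r^2.\tag{2}$$

**Step 3: the matrix.** Call $a$ *regular* if the vertices within distance $2r$ of $a$ induce a tree with fewer than $K$ vertices. If $a$ is regular and $|\tilde p^a|\le1$, set $B_{ai}=|\tilde p^a_i|$. Otherwise set $B_a=e_a$. Property 3 is clear. Property 2 holds because regular balls whose rows share a column are within distance $2r$ of each other.

For property 1, let $a$ be regular and let $f$ be admissible. Working outwards from $a$, choose complex numbers $z_i$ with $|z_i|=f(i)$ such that $z_j=z_{I_j}+z_{J_j}$ whenever $\operatorname{dist}(a,\bar\jmath)<r$. This is possible: each new equation has exactly one ball already assigned, and the three moduli satisfy the triangle inequalities. Then $z_a=\sum_i\tilde p_i^az_i$, which gives property 1.

To estimate the chance of regularity, contract each edge joining $j$ to $\bar\jmath$. In the resulting multigraph on $[mt]$, any $l$ specified parent edges are all present with probability at most $t^{-l}$. The expected number of self-avoiding paths of length $l$ from $a$ is thus at most $(2m)^l$. A connected subgraph with $l$ edges and exactly one cycle has $l$ vertices, so the expected number of these containing $a$ is $O_{m,l}(1/t)$. Hence
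$$\mathbb P(a\text{ is not regular})=O_{m,r}(1/K+1/t).$$
By (1), (2) and symmetry,
$$\mathbb E|B_a|^2\le Cm^{-8/7}+16m^5/r^2+O_{m,r}(1/K+t^{-1/2}).$$
Since $8/7>9/8$, property 4 follows by choosing $m,r,K,t_*$ large, in that order. ∎

### 3.2. Proof of Proposition 4

It suffices to prove, for $N\ge(2k)^C$, that $(\mathrm D_n)$ holds for all $n\in[N,2N]$ outside an event of probability $O(N^{-c})$. We then sum over $N=2^ln_0$. Below we discard finitely many events of probability $O(N^{-c})$.

Let $L$ be the largest integer with $K^L\le N^{1/100}$, and put $\beta=m^L$ and $T=\lfloor N/\beta\rfloor$. By taking $C$ large we may assume that $N$ is large and that
$$N^{c}\le\beta\le N^{1/100},\qquad T\ge N^{0.98},\qquad k\le\beta^{1/200}.$$

**Step 1: going forward from time $T$.** Let $R$ be the product of the independent matrices of Lemma 5 for $t=T,mT,\dots,m^{L-1}T$. Its rows and columns have at most $K^L$ nonzero entries. For $a\le T$ and admissible $f$ on $[N]$ we have $f(a)\le\sum_jR_{aj}f(j)$.

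For one factor $B$, properties 2 and 3 give $\mathbb E\langle B_a,B_{a'}\rangle\le K^2/(t-1)$ when $a\ne a'$. So for a fixed nonnegative row vector $v$ with at most $K^L$ nonzero entries,
$$\mathbb E|vB|^2\le\Bigl(\tfrac12m^{-9/8}+\frac{K^{L+2}}{T-1}\Bigr)|v|^2\le m^{-9/8}|v|^2.$$
Hence $\mathbb E|R_a|^2\le\beta^{-9/8}$.

Call $a\le T$ *bad* if $|R_a|^2>\beta^{-17/16}$, and *good* otherwise. Each ball is bad with probability at most $\beta^{-1/16}$. We may therefore assume that $1,\dots,k$ are good and that at most $\beta^{-1/32}T$ balls are bad.

**Step 2: going back to time $T$.** For $i\le2N$, start from $i$ and repeatedly replace any ball larger than $T$ by its two parents. Let $U_i\subset[T]$ be the set of balls in the resulting multiset. We claim that we may assume
$$|U_i|\le\beta^{1.01}\text{ and all multiplicities are at most }2,\quad\text{for every }i\le2N.\tag{3}$$

Fix $i>T$ and declare $i$ discovered. Visit $s=i,i-1,\dots,T+1$ in turn. If $s$ has been discovered, reveal its parents and declare them discovered. For $T\le s<i$, let $Y_s$ be one plus the number of discovered balls larger than $s$. After the balls larger than $s$ have been visited, the discovered subset of $[s]$ has at most $Y_s$ elements. Given $Y_s$, its law is invariant under permutations of $[s]$. So it contains $s$ with conditional probability at most $Y_s/s$.

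For the rising factorial $y^{(p)}=y(y+1)\cdots(y+p-1)$, this gives
$$\mathbb EY_{s-1}^{(p)}\le(1+p/s)\,\mathbb EY_s^{(p)}.$$
Thus $\mathbb EY_T^p=O_p(\beta^p)$. Taking $p$ to be a large constant gives $\mathbb P(Y_T>\beta^{1.01})=O(N^{-2})$.

The probability that two of the first $2\beta^{1.01}$ revealed draws hit already discovered balls is $O(\beta^{4.04}/T^2)=O(N^{-1.9})$. Outside these two events, the revealed graph is a tree plus at most one edge, so all multiplicities are at most $2$. A union bound over $i$ proves the claim.

**Step 3: removing bad balls and overlaps.** Let $O_j\subset[T]$ be the support of column $j$ of $R$. The bad set and the sets $U_i\cup O_j$ depend only on the draws after time $T$. We may generate those draws by first sampling them and then relabelling $[T]$ by an independent uniform permutation. Our constructions commute with this relabelling. Each set in this family thereby becomes a uniform subset of $[T]$ of its given size, independent of the draws up to time $T$. We use this twice.

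First, fix an absolute integer $q$ with $\beta^{-q/32}\le N^{-2}$. There are at most $2^qT$ chains of $q$ balls in $[T]$ in which each ball is a parent of the preceding one. By a union bound we may assume that no such chain is entirely bad.

For $k<a\le T$, replace $a$ by its parents, and then keep replacing bad balls by their parents. This gives a multiset $w(a)$ of at most $2^q$ good balls, all proper ancestors of $a$ at most $q$ generations back. For $a\le k$ put $w(a)=\{a\}$. In both cases $f(a)\le\sum_{g\in w(a)}f(g)$ for admissible $f$.

Second, let $\Pi$ be the graph on $[T]$ joining each ball to its proper ancestors at most $q$ generations back. It has at most $2^{q+1}T$ edges. The number of times a given ball is drawn up to time $T$ is a sum of independent indicators with mean $O(\log N)$. By Chernoff's bound we may assume that $\Pi$ has maximum degree $O(\log^qN)$.

By (3), each set $U_i\cup O_j$ has at most $N^{1/50}$ elements. A uniform set of such a size contains four disjoint edges of $\Pi$ with probability at most
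$$(2^{q+1}T)^4(N^{1/50}/T)^8=O(N^{-3}).$$
There are at most $2N^2$ of these sets, so we may assume that none does. The graph induced by $\Pi$ on $U_i\cup O_j$ then has a vertex cover of size at most $6$, and so has $O(\log^qN)$ nonisolated vertices. Consequently
$$\#\{a\in U_i:w(a)\cap O_j\ne\emptyset\}\le k+O(\log^qN).$$

**Step 4: conclusion.** Fix $i\le n\in[N,2N]$, and consider the vectors $R_g$ for $a\in U_i$ and $g\in w(a)$, with multiplicity. There are at most $2^q\beta^{1.01}$ of them, each of squared norm at most $\beta^{-17/16}$. Each coordinate lies in the support of at most $2^q(k+O(\log^qN))\le\beta^{0.01}$ of them. By (3) and Cauchy–Schwarz, every admissible $f$ on $[n]$ satisfies
$$f(i)^2\le4\Bigl|\sum_{a\in U_i}\sum_{g\in w(a)}R_g\Bigr|^2\sum_{j\le n}f(j)^2\le2^{q+2}\beta^{1.02-17/16}\sum_{j\le n}f(j)^2.$$
Since $17/16>1.02$ and $\beta\ge N^c$, this proves $(\mathrm D_n)$ for a suitable $\gamma>0$. ∎

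## 4. From delocalization to mixing

Let $\rho$ be a unitary representation of $G$ of dimension $d$ with no nonzero invariant vector. Write $\operatorname{Re}A=(A+A^*)/2$, and put
$$\Delta_j=I-\operatorname{Re}\rho(X_j),\qquad S_n=\sum_{j\le n}\Delta_j,\qquad H_n=\frac{S_n}{n},\qquad A_n=\frac1n\sum_{j\le n}\rho(X_j).$$
Then $0<H_n=I-\operatorname{Re}A_n\le2I$. Define
$$\tau(\rho)=\operatorname{tr}S_k^{-3/2},\qquad N_n(\rho)=\#\{\text{eigenvalues of $H_n$ below }7/8\}.$$
Both quantities are additive over direct sums.

For each vector $v$, the function $f(j)=|\rho(X_j)v-v|$ is admissible, and $f(j)^2=2\langle\Delta_jv,v\rangle$. Therefore
$$(\mathrm D_n)\quad\Longrightarrow\quad\Delta_{n+1}\le4n^{-\gamma}S_n.\tag{4}$$
We also have
$$2H_n-H_n^2\le\mathbb E[\Delta_{n+1}\mid\mathcal F_n]\le4H_n.\tag{5}$$
Indeed, the middle term is $I-\operatorname{Re}(A_n^2)$, and $\operatorname{Re}(A^2)=(\operatorname{Re}A)^2-(\operatorname{Im}A)^2$. The upper bound follows from $\Delta_j\le2(\Delta_{I_j}+\Delta_{J_j})$.

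For the next two lemmas, fix $n_0\ge\max(k,2)$ and decreasing events $\mathcal E_n\in\mathcal F_n$, $n\ge n_0$, such that $(\mathrm D_n)$ holds on $\mathcal E_n$.

**Lemma 6.** *For $n\ge t\ge n_0$,*
$$\mathbb E[N_n(\rho)\mathbf 1_{\mathcal E_n}]\le C(t/n)^{3/2}\,\mathbb E\bigl[\operatorname{tr}(H_t^{-3/2})\mathbf 1_{\mathcal E_t}\bigr]+Cd/n.\tag{6}$$
*In particular,*
$$\mathbb E[N_n(\rho)\mathbf 1_{\mathcal E_n}]\le Cn_0^3\,\tau(\rho)\,n^{-3/2}+Cd/n.\tag{7}$$

The proof uses a matrix analogue of the reciprocal potential in [7], in the spirit of the barrier method of [3].

*Proof.* Let $\varphi(h)=(1-h)_+^3h^{-3/2}$ and $\psi(h)=\varphi(2h)$. Both are convex, nonincreasing and $C^2$ on $(0,\infty)$. Direct differentiation gives
$$h(1-h)\varphi'(h)\le-\tfrac32\varphi(h).\tag{8}$$
Put $\Phi_n=\operatorname{tr}\varphi(H_n)$. Condition on $\mathcal F_n$ and assume $(\mathrm D_n)$. Let
$$E=\frac{\Delta_{n+1}}{n+1},\qquad H(s)=\frac{S_n}{n+1}+sE,\qquad F(s)=\operatorname{tr}\varphi(H(s)),$$
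so that $F(1)=\Phi_{n+1}$. In the sums below, $h$ runs over the eigenvalues of $H_n$, and $g=nh/(n+1)$.

*First order.* By (5) and convexity,
$$\mathbb E[F(0)+F'(0)\mid\mathcal F_n]\le\sum_h\Bigl(\varphi(g)+\varphi'(g)\frac{2h-h^2}{n+1}\Bigr)\le\sum_h\Bigl(\varphi(h)+\varphi'(g)\frac{h(1-h)}{n+1}\Bigr).$$
For $h\le1$ use $\varphi'(g)\le\varphi'(h)$ and (8). For $h>1$ the last term vanishes unless $h<1+1/n$, and then it is $O(n^{-2})$. The sum is therefore at most
$$\Bigl(1-\frac3{2(n+1)}\Bigr)\Phi_n+\frac{Cd}{n^2}.$$

*Second order.* In an eigenbasis of $H(s)$, with eigenvalues $h_a$, the standard second derivative formula for a trace function is
$$F''(s)=\sum_{a,b}\frac{\varphi'(h_a)-\varphi'(h_b)}{h_a-h_b}|E_{ab}|^2,$$
where the quotient means $\varphi''(h_a)$ if $h_a=h_b$.

For $x\le y$, the divided difference of $\varphi'$ at $x,y$ is at most $Cx^{-5/2}/y$. To see this, use $\varphi''(z)\le Cz^{-7/2}$ if $y\le2x$, and $|\varphi'(x)|\le Cx^{-5/2}$ otherwise. This bound is at most $C$ if $x\ge1/4$, and at most $C|\psi'(x)|/y$ if $x\le1/4$. Hence
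$$F''(s)\le C\operatorname{tr}E^2+C\operatorname{tr}\bigl(|\psi'|(H(s))\,EH(s)^{-1}E\bigr).$$
By (4), $E\le4n^{-\gamma}H(s)$, and so $EH(s)^{-1}E\le4n^{-\gamma}E$. Moreover,
$$\operatorname{tr}\bigl(|\psi'|(H(s))E\bigr)=-\frac{d}{ds}\operatorname{tr}\psi(H(s))$$
is nonincreasing in $s$, because $\psi$ is convex. Using the upper bound in (5), we obtain
$$\mathbb E\Bigl[\sup_{0\le s\le1}F''(s)\Bigm|\mathcal F_n\Bigr]\le\frac{Cd}{n^2}+Cn^{-1-\gamma}\sum_hh|\psi'(g)|\le\frac{Cd}{n^2}+Cn^{-1-\gamma}\Phi_n.$$
The last step holds because $\psi'(g)=0$ unless $h\le3/4$.

By Taylor's theorem, on $\mathcal E_n$,
$$\mathbb E[\Phi_{n+1}\mid\mathcal F_n]\le\Bigl(1-\frac3{2(n+1)}+Cn^{-1-\gamma}\Bigr)\Phi_n+\frac{Cd}{n^2}.$$
Iteration gives
$$\mathbb E[\Phi_n\mathbf 1_{\mathcal E_n}]\le C(t/n)^{3/2}\,\mathbb E[\Phi_t\mathbf 1_{\mathcal E_t}]+Cd/n.$$
Now (6) follows from $N_n\le C\Phi_n$ and $\varphi(h)\le h^{-3/2}$. For (7), take $t=n_0$ and use $H_{n_0}\ge S_k/n_0$. ∎

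Let $\rho_0$ be the left regular representation restricted to the mean-zero functions in $\ell^2(G)$. For this representation, $\Xi_n=\operatorname{tr}(A_nA_n^*)$.

**Lemma 7.** *Suppose $a,b\ge0$ and $\mathbb E[N_n(\rho_0)\mathbf 1_{\mathcal E_n}]\le an^{-3/2}+b/n$ for all $n\ge n_0$. Then for all $n\ge n_0$,*
$$\mathbb E[\Xi_n\mathbf 1_{\mathcal E_n}]\le C\,\frac{a+n_0^{3/2}|G|}{n^{3/2}}+C\,\frac{b+|G|}{n}.\tag{9}$$
*Moreover,*
$$\mathbb P\Bigl(\sup_{s\ge n}\Xi_s>\varepsilon\Bigr)\le\mathbb P(\mathcal E_n^c)+\varepsilon^{-1}\bigl(\mathbb E[\Xi_n\mathbf 1_{\mathcal E_n}]+|G|/n\bigr).\tag{10}$$

*Proof.* Since $(n+1)A_{n+1}=nA_n+\rho_0(X_{n+1})$ and $\mathbb E[\rho_0(X_{n+1})\mid\mathcal F_n]=A_n^2$,
$$\mathbb E[(n+1)^2\Xi_{n+1}\mid\mathcal F_n]=n^2\Xi_n+2n\operatorname{tr}\bigl((I-H_n)A_nA_n^*\bigr)+|G|-1.$$
The trace is at most $\Xi_n$. So $\Xi_n+|G|/n$ is a nonnegative supermartingale, and its maximal inequality gives (10).

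Since $A_nA_n^*\le I$, the trace is also at most $\Xi_n/8+N_n(\rho_0)$. Thus $y_n=n^2\,\mathbb E[\Xi_n\mathbf 1_{\mathcal E_n}]$ satisfies
$$y_{n+1}\le\Bigl(1+\frac1{4n}\Bigr)y_n+2an^{-1/2}+2b+|G|,\qquad y_{n_0}\le n_0^2|G|.$$
It follows that $y_n\le C\bigl(n_0^{7/4}n^{1/4}|G|+an^{1/2}+(b+|G|)n\bigr)$, which implies (9). ∎

Let $\mathcal B(r)$ be the ball of radius $r$ about the identity in $G$. In any unitary representation, the triangle inequality gives
$$|\rho(g)v-v|^2\le2r^2\langle S_kv,v\rangle\qquad(g\in\mathcal B(r)).\tag{11}$$
Suppose a subgroup $G_0\subset\mathcal B(r)$ has no nonzero invariant vector. Then the left side of (11) has average $2|v|^2$ over $G_0$, so
$$S_k\ge r^{-2}I.\tag{12}$$

**Proof of Theorem 2.** By (12) with $G_0=G$, we have $\tau(\rho_0)\le|G|D^3$. Let $\mathcal E_n$ be the event that $(\mathrm D_s)$ holds for $n_0\le s\le n$. By Proposition 4 we can choose $n_0\le(2k/\varepsilon)^C$ so that $\mathbb P(\mathcal E_n^c)\le\varepsilon/2$ for all $n$. By (7) and (9),
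$$\mathbb E[\Xi_n\mathbf 1_{\mathcal E_n}]\le Cn_0^3|G|D^3n^{-3/2}+C|G|/n.$$
Now apply (10). ∎

## 5. The small eigenvalues

We use the case $d=1$ of Tessera and Tointon's sharp form [9] of the finitary Gromov theorem of Breuillard, Green and Tao.

**Theorem (Tessera–Tointon).** *There is an absolute constant $c_0>0$ with the following property. If $|\mathcal B(r)|\le c_0r^2$ for some positive integer $r$, then $G$ has a normal subgroup $G_0\subset\mathcal B(r)$ such that $G/G_0$ has a cyclic subgroup of index at most $2$.*

We also use three standard facts from the geometry of numbers (see [4], and [2] for the third). Let $\Lambda$ be a lattice in a Euclidean space of bounded dimension, with successive minima $\nu_1\le\nu_2\le\cdots$. Then:

* $\prod_i\nu_i$ is comparable to the covolume of $\Lambda$;
* the number of points of $\Lambda$ of norm at most $x$ is at most $C\prod_i(1+x/\nu_i)$;
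* the dual lattice has covering radius at most $C/\nu_1$.

### 5.1. A lattice of characters

Let $Q$ be a quotient of $G$ with a cyclic subgroup $\Gamma$ of index at most $2$. Let $F$ be the free group on $k$ generators, let $\pi:F\to Q$ be the natural map, and let $F_0=\pi^{-1}(\Gamma)$. In the vector space $\operatorname{Hom}(F_0,\mathbb R)$ consider the lattices
$$\Lambda_0=\operatorname{Hom}(F_0,\mathbb Z)\ \subset\ \Lambda=\{\xi:\xi(\ker\pi)\subset\mathbb Z\}.$$
As $F_0$ is free, the map $\xi\mapsto e^{2\pi\mathrm i\xi}$ identifies $\Lambda/\Lambda_0$ with the character group of $\Gamma$.

If the index is $2$, let $b$ be the first generator of $F$ outside $F_0$, and put $(\sigma\xi)(w)=\xi(bwb^{-1})$. Otherwise let $\sigma$ be the identity. Then $\sigma^2=1$, and $\sigma$ preserves both lattices.

Fix a $\sigma$-invariant Euclidean norm depending only on $F_0$. For given $k$ there are finitely many possible $F_0$, so constants depending on $F_0$ are bounded in terms of $k$. In particular, the successive minima of $\Lambda$ satisfy $\nu_i\le C$ and $\prod_i\nu_i\ge c/|\Gamma|$.

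**Lemma 8.** *Suppose $\xi\in\Lambda\setminus\Lambda_0$ and $\sigma\xi=-\xi$. Then $F$ acts on $\mathbb R$ by*
$$w\cdot z=z+\xi(w)\quad(w\in F_0),\qquad b\cdot z=-z,$$
*and each generator moves $0$ by at most $C|\xi|$. The induced action on $\mathbb R/\mathbb Z$ factors through $Q$. Its image is a dihedral group of diameter at least $c/|\xi|$.*

*Proof.* The index is $2$, since $\xi\ne0$. We have $\xi(bwb^{-1})=-\xi(w)$, and in particular $\xi(b^2)=0$. So the formulas define an action, and $\ker\pi$ acts by integer translations. Since $\xi\notin\Lambda_0$, the image on $\mathbb R/\mathbb Z$ contains a nontrivial rotation. Some power of it moves $0$ by at least $1/3$, which requires at least $c/|\xi|$ generators. ∎

### 5.2. Splitting the regular representation

**Proposition 9.** *There are a vector $\theta\in\mathbb R^k$ with $|\theta|\ge1/|G|$, a possibly empty set $\mathcal J\subset\mathbb Z\setminus\{0\}$, and a decomposition*
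$$\rho_0\cong\rho'\oplus\bigoplus_{j\in\mathcal J}\chi_j$$
*with $\tau(\rho')\le CM^{3/2}$. Each $\chi_j$ is one-dimensional, satisfies $\chi_j(X_l)=e^{\mathrm ij\theta_l}$ for $l\le k$, and has $\tau(\chi_j)\le C|j\theta|^{-3}$.*

*Proof.* Let $r_0$ be the least positive integer with $|\mathcal B(r_0)|\le c_0r_0^2$. Let $G_0\subset\mathcal B(r_0)$ be given by the Tessera–Tointon theorem, and put $Q=G/G_0$. We first treat the orthogonal complement of $\ell^2(Q)$ in $\ell^2(G)$, and then $\ell^2(Q)$ itself.

**The complement.** By (12), every eigenvalue of $S_k$ here is at least $r_0^{-2}$. We count eigenvalues by spectral embedding, as in [6]. Let $\lambda\ge r_0^{-2}$ and $r=\lfloor(2\lambda)^{-1/2}\rfloor$. Then $r<r_0$, so $|\mathcal B(r)|\ge c/\lambda$. (This also holds when $r=0$.)

On $\ell^2(G)$, the spectral projection of $S_k$ for $[0,\lambda]$ is left convolution by a function $v$ with $v*v=v$ and $v(g^{-1})=\overline{v(g)}$. Its rank is $|G||v|^2$. For the left regular representation $\rho$ we have $v(g)=\langle v,\rho(g)v\rangle$. By (11), $\operatorname{Re}v(g)\ge|v|^2/2$ on $\mathcal B(r)$. Thus $|v|^2\ge|\mathcal B(r)||v|^4/4$, and the rank is at most $C|G|\lambda$.

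The $l$-th smallest eigenvalue on the complement is therefore at least $cl/|G|$. So the complement contributes at most $C|G|^{3/2}$ to $\tau$.

**The space $\ell^2(Q)$.** Use the notation of §5.1. We have $\ell^2(Q)=\bigoplus_\chi\operatorname{Ind}_\Gamma^Q\chi$, summed over the characters of $\Gamma$. Apart from the constants, the trivial character contributes at most the sign character $\operatorname{sgn}$ of $Q/\Gamma$, on which $S_k\ge2$.

For nontrivial $\chi$ choose a shortest lift $\xi_\chi\in\Lambda$. It satisfies $|\xi_\chi|\le C$, and
$$S_k\ge c|\xi_\chi|^2I\quad\text{on }\operatorname{Ind}\chi.\tag{13}$$
To see this, note that $F_0$ acts diagonally on $\operatorname{Ind}\chi$ through characters with lifts $\xi_\chi$ and $\sigma\xi_\chi$. Both lifts are at distance $|\xi_\chi|$ from $\Lambda_0$. Summing over a fixed free basis of $F_0$ gives $\sum_w|\rho(w)v-v|^2\ge c|\xi_\chi|^2|v|^2$. The basis elements have bounded length, so (11) gives (13).

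For $\nu_2\le x\le C$, the number of points of $\Lambda$ of norm at most $x$ is at most
$$C\prod_i(1+x/\nu_i)\le\frac{Cx^2}{\prod_i\nu_i}\le C|G|x^2.$$
(In dimension one, set $\nu_2=\infty$.) So among the lifts with $|\xi_\chi|\ge\nu_2$, the $l$-th shortest has squared norm at least $cl/|G|$. By (13), these characters contribute at most $C|G|^{3/2}$ to $\tau$.

If no characters remain, take $\mathcal J=\emptyset$ and any unit vector $\theta$. Otherwise $\nu_1<\nu_2$, and the remaining lifts are distinct multiples $j\xi$ of a shortest nonzero vector $\xi\in\Lambda$. Necessarily $\xi\notin\Lambda_0$ and $\sigma\xi=\pm\xi$.

*Case $\sigma\xi=-\xi$.* Lemma 8 gives $|\xi|^{-1}\le CD_*$. By (13), the remaining characters contribute at most $C\sum_{j\ne0}|j\xi|^{-3}\le CD_*^3$. Again take $\mathcal J=\emptyset$.

*Case $\sigma\xi=\xi$.* Now $\xi$ extends to a homomorphism $\tilde\xi:F\to\mathbb R$; if the index is $2$, put $\tilde\xi(b)=\xi(b^2)/2$. Let $\theta$ list the values of $2\pi\tilde\xi$ on the generators, so that $|\theta|$ is comparable to $|\xi|$. Let $\chi_j=e^{2\pi\mathrm ij\tilde\xi}$. These are characters of $Q$, and hence of $G$. Thus $\theta$ is a nonzero vector in $(2\pi/|G|)\mathbb Z^k$.

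The representation induced from $e^{2\pi\mathrm ij\xi}$ is $\chi_j$ if the index is $1$, and $\chi_j\oplus\chi_j\operatorname{sgn}$ if it is $2$. The bound on $\tau(\chi_j)$ follows from (13). On $\chi_j\operatorname{sgn}$ we have
$$S_k\ge\max\bigl(c|j\xi|^2,\ 1+\cos(2\pi j\tilde\xi(b))\bigr)\ge c.$$
These twisted characters contribute at most $C|G|$ in total, and we include them in $\rho'$. ∎

## 6. The upper bound

The characters $\chi_j$ can have very small spectral gap. They nevertheless mix quickly, because the additive urn on $\mathbb R$ always develops a drift. Simper [8] showed that this drift is nonzero with positive probability. We need probability one, and uniformity in the initial labels.

**Lemma 10.** *For every $\varepsilon>0$ there is $K=K(k,\varepsilon)\ge k$ with the following property. Given $\theta\in\mathbb R^k$, put $y_i=\theta_i$ for $i\le k$ and $y_j=y_{I_j}+y_{J_j}$ for $j>k$. With probability at least $1-\varepsilon$, for all $n\ge K$,*
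$$\Bigl|\sum_{j\le n}y_j\Bigr|\ge\frac{|\theta|n^2}{K},\qquad\sum_{j\le n}y_j^2\le K|\theta|^2n^3.\tag{14}$$

*Proof.* We may assume $|\theta|=1$.

**The first inequality.** By Lemma 3, the vector $\bigl(Z_{a,k}(n)/(n(n+1))\bigr)_{a\le k}$ converges almost surely to some $W\in\mathbb R^k$. So $n^{-2}\sum_{j\le n}y_j\to\langle\theta,W\rangle$, uniformly in $\theta$. We show that $\langle\theta,W\rangle\ne0$ almost surely for each $\theta$.

Fix a large $n$, and let $\omega_a=\lim_sZ_{a,n}(s)/(s(s+1))$ for $a\le n$. These variables are nonnegative, exchangeable and independent of $\mathcal F_n$, and
$$\langle\theta,W\rangle=\sum_{a\le n}y_a\omega_a.$$
With probability $3/16+o(1)$, ball $1$ is drawn during $(n,2n]$ and ball $2$ is not. In that case $Z_{1,n}(2n)-Z_{2,n}(2n)\ge1$. By Lemma 3 and Jensen's inequality,
$$\mathbb E|\omega_1-\omega_2|\ge cn^{-2},\qquad\mathbb E(\omega_1-\omega_2)^2\le Cn^{-4}.$$
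Cauchy–Schwarz gives $\mathbb P(\omega_1\ne\omega_2)\ge c$.

If $y_a\ne y_{a'}$ for some $a,a'\le n$, then exchanging $\omega_a$ and $\omega_{a'}$ changes the sum whenever $\omega_a\ne\omega_{a'}$. If all the $y_a$ are equal, then they are nonzero, and the sum is nonzero whenever $\omega_1\ne\omega_2$. In both cases $\mathbb P(\langle\theta,W\rangle\ne0\mid\mathcal F_n)\ge c/2$. By Lévy's zero–one law, $\langle\theta,W\rangle\ne0$ almost surely.

It follows that $\sup_{|\theta|=1}\mathbb P(|\langle\theta,W\rangle|\le\eta)\to0$ as $\eta\to0$. Otherwise compactness and the reverse Fatou lemma would give a unit vector $\theta$ with $\mathbb P(\langle\theta,W\rangle=0)>0$. This proves the first inequality, with probability at least $1-\varepsilon/2$, for large $K$.

**The second inequality.** Let $L_j$ be the additive urn started from $(1,\dots,1)$, so that $|y_j|\le L_j$. Put $p_r(n)=\sum_{j\le n}L_j^r$. It suffices to show that $p_2(n)=O(n^3)$ almost surely.

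By Lemma 3, $p_1(n)=O(n^2)$ almost surely. Fix $A$, and let $T$ be the first $n\ge k$ with $p_1(n)>An^2$. Hölder's inequality gives $p_ap_{r-a}\le p_1p_{r-1}$ for $1\le a<r$. Hence for $r\ge2$,
$$\mathbb E[p_r(n+1)\mid\mathcal F_n]\le(1+2/n)p_r(n)+2^rn^{-2}p_1(n)p_{r-1}(n).$$
Induction on $r$ gives $\mathbb E[p_r(n)\mathbf 1_{T>n}]=O_{A,r}(n^{r+1})$.

Consider $p_2(n)/(n(n+1))$, stopped at $T$. Before $T$, its drift per step is
$$\frac{2p_1(n)^2}{n^2(n+1)(n+2)}=O_A(1).$$
Its martingale increments have second moments at most $16n^{-5}\,\mathbb E[p_4(n)\mathbf 1_{T>n}]=O_A(1)$. By the martingale strong law, the stopped process is $O(n)$ almost surely. Now let $A\to\infty$. ∎

**Proof of Theorem 1(a) and (b).** Take the decomposition of Proposition 9, and apply Lemma 10 to its vector $\theta$ with $\varepsilon/4$. Let $\mathcal E_n$ be the event that $(\mathrm D_s)$ and (14) hold at all times $s\in[n_0,n]$. Choose $n_0=n_0(k,\varepsilon)\ge\max(K,2)$ so that $\mathcal E=\bigcap_n\mathcal E_n$ has probability at least $1-\varepsilon/2$.

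Fix $j\in\mathcal J$ and put $\alpha=|j\theta|$. We claim that
$$\mathbb E[N_n(\chi_j)\mathbf 1_{\mathcal E_n}]\le C(\alpha n)^{-3/2}+C/n\qquad(n\ge n_0).\tag{15}$$
Let $t=\lfloor1/(K^2\alpha)\rfloor$. If $t<n_0$, then $\alpha\ge c$, so $\tau(\chi_j)\le C\alpha^{-3/2}$ and (7) gives (15). If $n<t$, then (15) follows from $N_n(\chi_j)\le1$.

Suppose then that $n_0\le t\le n$. For the representation $\chi_j$ we have $A_t=t^{-1}\sum_{l\le t}e^{\mathrm ijy_l}$. By (14) and the inequality $|\sin z-z|\le z^2/2$, on $\mathcal E_t$ we have
$$|\operatorname{Im}A_t|\ge\frac{\alpha t}{K}-\frac{K\alpha^2t^2}{2}\ge\frac{\alpha t}{2K}\ge\frac1{4K^3}.$$
Since $|A_t|\le1$, it follows that $H_t\ge\frac12(\operatorname{Im}A_t)^2\ge c$. Now (6) gives (15).

Sum (15) over $\mathcal J$, using $\alpha\ge|j|/|G|$ and $|\mathcal J|\le|G|$, and add (7) for $\rho'$. This gives
$$\mathbb E[N_n(\rho_0)\mathbf 1_{\mathcal E_n}]\le C(M/n)^{3/2}+C|G|/n.$$
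Part (a) follows from (9) for $n\ge n_0$, and from $\Xi_n\le|G|$ for $n<n_0$. Part (b) follows from (9) and (10). ∎

## 7. The lower bound

In the presence of a reflection the drift disappears, and the urn spreads at most diffusively.

**Lemma 11.** *Run the urn in the isometry group of $\mathbb R$, writing the $j$-th label as $z\mapsto s_jz+y_j$ with $s_j=\pm1$. Suppose $s_i=-1$ for some $i\le k$. There is $K=K(k,\varepsilon)$ such that, with probability at least $1-\varepsilon$,*
$$\frac1n\sum_{j\le n}y_j^2\le Kn\max_{i\le k}y_i^2\qquad\text{for all }n\ge k.$$

*Proof.* There are finitely many initial sign patterns, and for each of them $y_j$ is linear in $(y_1,\dots,y_k)$. So it suffices to show, for a fixed initial condition, that the left side is $O(n)$ almost surely.

Let $e_n,a_n,a_n',v_n$ be the averages over $j\le n$ of $s_j,\ y_j,\ s_jy_j,\ y_j^2$ respectively. The signs form a Diaconis urn on $\{\pm1\}$, so $e_n\to0$ almost surely, by [1] or Theorem 2.

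A new ball with parents $i,l$ has $s=s_is_l$ and $y=y_i+s_iy_l$. Given $\mathcal F_n$, we therefore have
$$\mathbb E y=(1+e_n)a_n,\qquad\mathbb E(sy)=(1+e_n)a_n',\qquad\mathbb Ey^2=2v_n+2a_na_n'\le4v_n.$$
Put $w_n=a_n^2+(a_n')^2$. These identities give
$$\mathbb E[w_{n+1}\mid\mathcal F_n]\le\Bigl(1+\frac{|e_n|}{n+1}\Bigr)^2w_n+\frac{8v_n}{(n+1)^2},\qquad
\mathbb E\Bigl[\frac{v_{n+1}}{n+2}\Bigm|\mathcal F_n\Bigr]\le\frac{v_n}{n+1}+\frac{w_n}{n^2}.$$
For all large $n$,
$$\Bigl(1+\frac1{8(n+1)}\Bigr)^2\frac1{\sqrt{n+1}}+\frac1{n^2}\le\frac1{\sqrt n}.$$
So for large $n$, on the event $|e_n|\le1/8$, the process $U_n=v_n/(n+1)+w_n/\sqrt n$ satisfies
$$\mathbb E[U_{n+1}\mid\mathcal F_n]\le(1+8n^{-3/2})U_n.$$
Start at a large time $n_1$, and stop when $|e_n|$ first exceeds $1/8$. The product $\prod_n(1+8n^{-3/2})$ converges, so the stopped process is almost surely bounded, by the supermartingale convergence theorem. Almost surely there is an $n_1$ for which it never stops. Hence $v_n=O(n)$ almost surely. ∎

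**Proof of Theorem 1(c).** The measure $\mu_n$ has at most $n$ atoms, so $\|\mu_n-u\|_{TV}\ge1-n/|G|$. This settles the case $|G|\ge M/2$.

Suppose instead that $D_*^2\ge M/2$. We may assume that $D_*$ exceeds any given constant depending on $k$ and $\varepsilon$, since otherwise the range $k\le n\le M/C$ is empty for large $C$.

Apply §5.1 to a dihedral quotient $Q$ of diameter $D_*$, with $\Gamma$ its rotation subgroup. The lattice dual to $\Lambda$ is the kernel of $F_0/[F_0,F_0]\to\Gamma$, and it has covering radius at most $C/\nu_1$. So every element of $\Gamma$ has word length at most $C/\nu_1$. A shortest nonzero vector $\xi\in\Lambda$ therefore satisfies $|\xi|\le C/D_*$.

Because $Q$ is dihedral, $\xi+\sigma\xi\in\Lambda_0$. Nonzero vectors of $\Lambda_0$ have norm at least $c$. As $D_*$ is large, we conclude that $\sigma\xi=-\xi$ and $\xi\notin\Lambda_0$.

Lemma 8 now gives an action of $G$ on $\mathbb R/\mathbb Z$ whose image is dihedral of order $2q\ge cD_*$. It also lifts the urn to isometries of $\mathbb R$, with at least one initial reflection and with $\max_{i\le k}|y_i|\le C/D_*$. Let
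$$\mathcal A=\{g\in G:\operatorname{dist}(g\cdot0,0)\le\varepsilon/8\}.$$
Under $u$, the point $g\cdot0$ is uniform on $q$ equally spaced points of the circle. Hence $u(\mathcal A)\le\varepsilon/4+1/q\le\varepsilon/2$. On the other hand, Lemma 11 shows that with probability at least $1-\varepsilon$, for all $n\ge k$,
$$\mu_n(G\setminus\mathcal A)\le\frac{64}{\varepsilon^2}\cdot\frac1n\sum_{j\le n}y_j^2\le\frac{C'n}{D_*^2},$$
where $C'=C'(k,\varepsilon)$. For $n\le M/C$ with $C$ large, this is at most $\varepsilon/2$. Thus $\mu_n(\mathcal A)-u(\mathcal A)\ge1-\varepsilon$ for all such $n$. ∎
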